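# Fronts, wave trains and algebraic tails in two-phase flow with hysteresis and dynamic capillarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify travelling-wave profiles for two-phase flow with dynamic capillarity and with hysteresis in both the capillary pressure and the permeabilities. The dynamic coefficient is arbitrary and the flux need not be monotone. Without permeability hysteresis, infinitely oscillating fronts decay like $1/\xi$, with explicit constants. Arbitrarily weak permeability hysteresis destroys these fronts and replaces their tails by periodic wave trains.

## 1. The problem and previous results

Mitra, Köppl, Pop, van Duijn and Helmig [1] study the system

$$S_t+\big(F(S,p)+h(S,p)p_z\big)_z=0,\qquad \tau S_t=\mathcal F(S,p):=(P_i(S)-p)_+-(p-P_d(S))_+ .$$

Here $S$ is the saturation, $p$ is the capillary pressure, and $\tau>0$ is the dynamic coefficient. The functions $P_i<P_d$ are the infiltration and drainage curves. A wave depending on $\xi=ct-z$ and issuing from $E_B=(S_B,p_B)$ satisfies

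$$c\tau S'=\mathcal F(S,p),\qquad p'=G(S,p):=\frac{F(S,p)-\ell(S)}{h(S,p)},\tag{1}$$

where $\ell(S)=F(E_B)+c(S-S_B)$.

To my knowledge, the best results on (1) are those of [1]. I use the numbering and hypotheses of its arXiv version.

* **Scenario A:** $F$ and $h$ do not depend on $p$. For increasing convex–concave $F$, Theorem 3.1 and Proposition 3.8 of [1], building on [2], describe the front in terms of explicit numbers $\tau_i<\tau_d$. For $\tau\le\tau_i$, it turns finitely often and ends at one of two equilibria. For $\tau_i<\tau\le\tau_d$, it turns finitely often and ends on the drainage curve. For $\tau>\tau_d$, it turns infinitely often while $S$ converges. No rate is given.
* **Scenario B:** the permeabilities are hysteretic. Waves are constructed only for $\tau$ small enough that the profile is monotone [1, Propositions 4.2–4.4].

Non-monotone fluxes are left open in [1]. They are treated in [3] for $\tau=0$, without permeability hysteresis. The works [4, 5] have no hysteresis, and [6, 7, 8] concern other hysteresis models without dynamic capillarity.

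**What is new.**

1. Theorems 1 and 2 extend the classification to Scenario B with large $\tau$, and to non-monotone fluxes.
2. The number of turns is monotone in $\tau$, and its parity determines the end state.
3. In Scenario A, Theorem 3 gives the exact decay law of the oscillating fronts.
4. In Scenario B these fronts do not exist. Wave trains and solitary waves occur instead. For weak hysteresis, Theorem 4 gives uniqueness, amplitude and wavelength of the train.

Section 7 shows that no uniform bound on the number of turns exists, and corrects the borderline case $\tau=\tau_d$ of [1, Theorem 3.1].

The comparison of orbits in Lemma 1 develops an idea from [4] and [1, Proposition 3.4]. The mechanism behind the wave trains is that of the classical oscillator with negative dry friction [9], related to the pseudo-Hopf bifurcation [10]. Here each switch takes a long time, which produces the tail and wavelength laws.

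## 2. Results

Let $c>0$ and $j\in\{i,d\}$. We assume the following throughout.

**(H1)** $P_j\in C^1(0,1)$, $P_i<P_d$, and $a_j:=-P_j'>0$.

**(H2)** $F$ and $h>0$ are locally Lipschitz on $(0,1)\times\mathbb R$. They equal $C^1$ functions $F_i(S),h_i(S)$ for $p\le P_i(S)$, and $F_d(S),h_d(S)$ for $p\ge P_d(S)$. The value $F(S,p)$ lies between $F_i(S)$ and $F_d(S)$. Put $G_j=(F_j-\ell)/h_j$.

**(H3)** In an interval $J=(\alpha,\beta)\subset(0,1)$, each $G_j$ has exactly one zero $m_j$, and $k_j:=G_j'(m_j)>0$. We take $J$ maximal.

**(H4)** $0<S_B<m_i$ and $G_i<0$ on $(S_B,m_i)$. Also $p_B\in[P_i(S_B),P_d(S_B)]$, and $G(S_B,p)<0$ whenever $P_i(S_B)\le p<p_B$.

Let $M$ be the closed interval with endpoints $m_i,m_d$, and define

$$\Delta=m_i-m_d,\qquad E_j=(m_j,P_j(m_j)),\qquad \tau_j=\frac{a_j(m_j)^2}{4ck_j},\qquad \tau_*=\max(\tau_i,\tau_d).$$

From now on, Scenario A means only that $F$ and $h$ are independent of $p$. In that case $\alpha=S_B$, and we write $m=m_j$ and $k=k_j$.

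Section 4 justifies the following definitions. Up to translation, exactly one solution $\Gamma_\tau$ tends to $E_B$ at $-\infty$ and has $S$ nondecreasing and nonconstant on some half-line $(-\infty,\xi_0]$. A *swing* is a maximal piece of a solution on which $S'\ne0$.

Put $x_0=S_B$, and let $x_1,x_2,\dots$ be the saturations at which the successive swings of $\Gamma_\tau$ end. Stop the list at the first $n\ge1$ with $x_n\notin J\setminus M$. Each $x_n\in J\setminus M$ with $n\ge1$ is a *reversal*: $S$ stays constant for a finite time and then changes direction. Let $N(\tau)\le\infty$ be the number of reversals.

Call $\tau$ *confined* if $\{x_n:n\ge1\}$ lies in a compact subset of $J$. Let $\mathcal T$ be the set of confined values.

**Theorem 1.**

**(a)** The set $\mathcal T$ is $(0,\tau_e)$ or $(0,\tau_e]$, where $0<\tau_e\le\infty$. There are thresholds $0<\sigma_0\le\sigma_1\le\dots\le\tau_e$ such that, for $\tau\in\mathcal T$,

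$$N(\tau)\le n\iff\tau\le\sigma_n .$$

The odd reversals increase and the even reversals decrease, strictly and continuously in $\tau$.

If $\tau\in\mathcal T$ and $N<\infty$, then $\Gamma_\tau$ converges to an equilibrium with saturation in $M$. When $\Delta\ge0$, the limit is $E_i$ for even $N$ and $E_d$ for odd $N$, and the limit $E_j$ requires $\tau\le\tau_j$.

Write $\sigma_\infty=\lim\sigma_n$.

**(b)** In Scenario A, $\sigma_\infty=\min(\tau_*,\tau_e)$. For every $\tau\in\mathcal T$, we have $S\to m$ and $p'\to0$. If $\int_{S_B}^\beta G\ge0$, then $\tau_e=\infty$. If $\tau_*\in\mathcal T$ and $a_i,a_d,G'$ are Hölder continuous near $m$, then $N(\tau_*)<\infty$.

**(c)** Suppose $\Delta>0$. Then $\sigma_\infty\le\tau_*$. For every confined $\tau>\sigma_\infty$, the $\omega$-limit set of $\Gamma_\tau$ is a periodic orbit with

$$\min S<m_d<m_i<\max S .$$

For every $\tau>\tau_*$, no solution of (1) with nonconstant $S$ has a limit $S(+\infty)\in J$.

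**(d)** Suppose $\Delta<0$ and $G_d\le G_i$ on $J$. Then $N(\tau)<\infty$ for all $\tau\in\mathcal T$. If also $\tau>\tau_*$, then $S$ is constant for large $\xi$.

For the unconfined values we use the shape condition

$$G_d>0\ \text{ on }(0,\alpha),\qquad G_i<0\ \text{ on }(\beta,1).\tag{O}$$

Put $E_\alpha=(\alpha,P_d(\alpha))$ if $\alpha>0$, and $E_\beta=(\beta,P_i(\beta))$ if $\beta<1$.

**Theorem 2.** Assume (O).

**(a)** If $\tau>\tau_e$ and $\Gamma_\tau$ lies in a compact subset of $(0,1)\times\mathbb R$, then it converges to $E_\alpha$ or $E_\beta$ after finitely many reversals. For each number of reversals, this happens for at most one $\tau$. If $S_B\le\alpha$, that number is $0$ or $1$.

**(b)** Suppose $P_j\ge0$, $S_B\le\alpha$, $\Delta>0$, and $G_d\ge G_i$ on $J$. Then $\tau_e<\infty$. If also $\int_{S_B}^\beta G_i\ge0$ and $\sigma_0<\tau_e$, then $\Gamma_{\tau_e}$ has one reversal and converges to $E_\alpha$. When $E_B=E_\alpha$, it is a solitary wave.

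For $\tau>\tau_j$, put

$$\rho_j=\exp\Big(-\frac{\pi}{\sqrt{\tau/\tau_j-1}}\Big).$$

In Scenario A with $\tau>\tau_*$, put

$$\lambda=-\log(\rho_i\rho_d),\qquad \Lambda=\frac{P_d(m)-P_i(m)}{k}.$$

**Theorem 3.** In Scenario A, let $\tau>\tau_*$ be confined. Then

$$\limsup_{\xi\to\infty}\xi\,(S-m)=\frac{\Lambda(1+\rho_i)}{1-\rho_i\rho_d},\qquad \liminf_{\xi\to\infty}\xi\,(S-m)=-\frac{\Lambda(1+\rho_d)}{1-\rho_i\rho_d}.$$

The number of reversals before $\xi$ is asymptotic to $(2/\lambda)\log\xi$, and

$$\int_0^\xi|S-m|\sim\frac{2\Lambda}{\lambda}\log\xi .$$

In particular, the tail is not integrable.

**Theorem 4.** Fix $P_j,c,S_B$. Let $(F^\varepsilon,h^\varepsilon,p_B^\varepsilon)$, $\varepsilon\ge0$, satisfy (H2)–(H4), with $\varepsilon=0$ in Scenario A. Symbols without a superscript refer to $\varepsilon=0$. Suppose that $\Delta^\varepsilon>0$ for $\varepsilon>0$. Suppose also that, as $\varepsilon\to0$,

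$$G_j^\varepsilon\to G\ \text{ in }C^1_{\rm loc},\qquad h^\varepsilon\to h\ \text{ locally uniformly},\qquad m_j^\varepsilon\to m .$$

Assume $\tau_*<\tau_e$. Then $\sigma_\infty^\varepsilon\to\tau_*$.

Fix $\tau\in(\tau_*,\tau_e)$ and a compact neighbourhood $K\subset J$ of $m$. For small $\varepsilon>0$, there is exactly one nonconstant periodic orbit with saturation in $K$, and $\Gamma_\tau^\varepsilon$ converges to it. Its amplitude satisfies

$$\max S-\min S\sim\frac{(1+\rho_i)(1+\rho_d)}{1-\rho_i\rho_d}\,\Delta^\varepsilon .$$

Its period lies between positive multiples of $1/\Delta^\varepsilon$. If $F^\varepsilon$ is affine in $p$ between the capillary curves, the period is asymptotic to $\Lambda\lambda/\Delta^\varepsilon$.

### Relation to the hypotheses of [1]

*Scenario A.* The hypotheses of [1, Theorem 3.1] imply (H1)–(H4) and $\int_{S_B}^\beta G\ge0$, with $m$ the injected saturation $S_T$. Thus Theorem 1(a,b) contains that theorem, apart from the borderline case corrected in Section 7.

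*Scenario B.* Here $F_i<F_d$, and both are convex–concave with values in $[0,1]$. So each $F_j-\ell$ decreases, then increases, then decreases, with some pieces possibly absent. Let $\ell$ cross $F_i$ transversally at $m_i=S_T$.

If $G_d$ is negative somewhere in $(0,m_i)$, this shape gives (H3), (O) and $\Delta>0$. The definitions of $F$ and $h$ in [1] give

$$G=N_g+\frac{1-\ell}{k_{rn}}-\frac{\mu_w}{\mu_n}\frac{\ell}{k_{rw}}.$$

Since $0<\ell<1$ on $J$, the orderings $k_{rw}^{(d)}>k_{rw}^{(i)}$ and $k_{rn}^{(d)}<k_{rn}^{(i)}$ imply $G_d>G_i$ there.

In the remaining case, $G_d\ge0$ on $(0,m_i)$. By Section 3, a drainage swing can then end only at an equilibrium or at $S=0$. So there is at most one reversal.

*Other waves.* The map $(S,p,F)\mapsto(1-S,-p,-F)$ exchanges infiltration and drainage. The map $(\xi,c,F)\mapsto(-\xi,-c,-F)$ handles negative speeds. For the non-monotone fluxes of [1, Remark 2.2], each set $\{\pm F'>|c|\}$ with $c\ne0$ is an interval, so (O) holds for either sign of the speed.

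We do not treat tangential chords, stationary shocks, or stability for the partial differential equation.

## 3. A single swing

Put $b_j=a_j/\sqrt{c\tau}$. Below the infiltration curve we have $S'>0$ and $c\tau S''+a_iS'+G_i=0$. Hence $e=c\tau (S')^2/2$, as a function of $S$, satisfies

$$\frac{de}{dS}=-G_i-b_i\sqrt{2e_+}.\tag{2}$$

Conversely, a positive solution of (2) gives an orbit of (1) through $p=P_i-\sqrt{2c\tau e}$.

The right side of (2) is continuous, and is nonincreasing and sublinear in $e$. Thus forward solutions exist for all $S<1$, are unique, and obey the comparison principle. Solutions of two such equations satisfy

$$|\tilde e-e|(S)\le|\tilde e-e|(S_0)+\int_{S_0}^S\Big(|\tilde G_i-G_i|+|\tilde b_i-b_i|\sqrt{2e_+}\Big).\tag{3}$$

Call $x\in(0,m_i]$ a *start* if $G_i<0$ on $(x,m_i)$. For a start $x<m_i$, solve (2) with $e(x)=0$. On $(x,m_i)$, the inequality $e\le0$ would imply $e'>0$, so $e>0$ there. Define

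$$R_i(x,\tau)=\sup\{y\le1:e>0\text{ on }(x,y)\}\ge m_i,\qquad R_i(m_i,\tau)=m_i .$$

If $y=R_i(x,\tau)<1$, then $e'(y)\le0$, so $G_i(y)\ge0$. The vector field (1) is locally Lipschitz. Therefore $(y,P_i(y))$ is reached in finite time if $G_i(y)>0$, and in infinite time if $G_i(y)=0$. The same alternative holds backward in time at $x$.

By symmetry, drainage swings define a map $R_d(x,\tau)\le m_d$, and all statements in this section have drainage versions. If a swing starts at $x$ and reaches $y\in(0,1)$, integration gives

$$-\int_x^yG_i=e(y)+\int_x^yb_i\sqrt{2e},\qquad\text{respectively}\qquad \int_y^xG_d=e(y)+\int_y^xb_d\sqrt{2e}.\tag{4}$$

**Lemma 1.** Let $R=R_i(x,\tau)$.

1. If $\tilde x\le x$ is a start and $\tilde\tau\ge\tau$, then $R_i(\tilde x,\tilde\tau)\ge R$. The inequality is strict if $\tilde\tau>\tau$, $m_i<R\le\beta$ and $R<1$.
2. If $x<m_i$ and $\tilde\tau>\tau$, then $R_i(y,\tilde\tau)\ge R_i(y',\tau)$ for all starts $y,y'$ sufficiently near $x$.
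3. Consider data and starts with $x^\nu\to x$, $\tau^\nu\to\tau$, $m_i^\nu\to m_i$, $G_i^\nu\to G_i$ locally uniformly, and $a_i^\nu\to a_i$ in $L^1_{\rm loc}$. Then $\liminf R^\nu\ge R$. If $R<\beta$, then $R^\nu\to R$.

*Proof.* (1) Comparison gives $\tilde e\ge e$. For strictness, put $u=\sqrt{2e}$ and $\tilde u=\sqrt{2\tilde e}$. On $(m_i,R)$,

$$(\tilde u-u)'=b_i-\tilde b_i+G_i\,(1/u-1/\tilde u)\ge b_i-\tilde b_i>0 .$$

Thus $\tilde e(R)>0$.

(2) The two solutions starting at $x$ are ordered. They cannot coincide on $(x,m_i)$, because they are positive there and $\tilde b_i<b_i$. So $\tilde e(S_1)>e(S_1)$ for some $S_1\in(x,m_i)$. By (3), this persists when the two starts are moved slightly. Now apply comparison on $[S_1,1)$.

(3) Suppose $x<m_i$. Estimate (3) gives $e^\nu\to e$ locally uniformly on $(x,1)$. Together with $e^\nu>0$ on $(x^\nu,m_i^\nu)$, this proves the lower bound.

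Let $R<y<\beta$. If $R^\nu>y$ along a subsequence, then

$$0<e^\nu(y)\le e^\nu(R)-\int_R^yG_i^\nu\longrightarrow-\int_R^yG_i<0,$$

a contradiction. If $x=m_i$, the lower bound is immediate, and the upper bound follows by integrating from $x^\nu$ instead. ∎

**Lemma 2.** Write $s=m_i-S$.

1. No solution of (2) that is positive just to the left of $m_i$ vanishes at $m_i$ if
$$\int_{0+}\Big(b_i-2\sqrt{|G_i|/s}\Big)\frac{ds}{s}=-\infty.\tag{5}$$
In particular, this holds for $\tau>\tau_i$.
2. For small $\tau$, $R_i(S_B,\tau)=m_i$.
3. If $\tau<\tau_i$, then $R_i(x,\tau)=m_i$ for all starts near $m_i$. The size of the neighbourhood is uniform under small changes of $\tau$ and small $C^1$ changes of $G_i$.
4. If $\tau=\tau_i$ and $a_i,G_i'$ are Hölder continuous near $m_i$, then again $R_i(x,\tau)=m_i$ for all starts near $m_i$.

*Proof.* Note that $\tau>\tau_i$ is equivalent to $b_i(m_i)<2\sqrt{k_i}$.

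(1) Suppose $e(m_i)=0$. The function $u=\sqrt{2e}$ satisfies $u_s=b_i-|G_i|/u\le b_i$. So $v=u/s$ is positive and bounded near $s=0$. But

$$s\,v_s=b_i-v-\frac{|G_i|}{sv}\le b_i-2\sqrt{|G_i|/s}.$$

By (5), $v\to\infty$ as $s\downarrow0$, a contradiction.

For the other parts, suppose $w(0)=0$, $w>0$ for $s>0$, and

$$w_s+|G_i|/w\le b_i.\tag{6}$$

Then $w^2/2$ is a supersolution of (2). Every swing starting in the range where (6) holds therefore ends at $m_i$.

For (2), take $w=s$ on $[S_B,m_i]$. For (3), take $w=\sqrt{k_i}\,s$. The left side of (6) then tends to $2\sqrt{k_i}<b_i(m_i)$.

For (4), let $\eta$ be the Hölder exponent and take $w=\sqrt{k_i}\,s(1-s^{\eta/2})$. The left side of (6) is

$$2\sqrt{k_i}-\tfrac{\eta}{2}\sqrt{k_i}\,s^{\eta/2}+O(s^\eta),$$

while $b_i=2\sqrt{k_i}+O(s^\eta)$. ∎

**Lemma 3.** Let $\tau>\tau_i$. As $r=m_i-x\downarrow0$,

$$\frac{R_i(x,\tau)-m_i}{r}\to\rho_i,\qquad \partial_xR_i(x,\tau)\to-\rho_i,$$

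and the duration of the swing stays bounded. The same holds if, simultaneously, $G_i$ is replaced by functions converging to it in $C^1_{\rm loc}$, and $m_i$ by their nearby zeros.

*Proof.* Put $X=(S-m_i)/r$ and $Y=(p-P_i(m_i))/r$. The infiltration equations, extended across the capillary curve, become

$$c\tau X'=\frac{P_i(m_i+rX)-P_i(m_i)}{r}-Y,\qquad Y'=\frac{G_i(m_i+rX)}{r}.$$

This field converges in $C^1_{\rm loc}$ to the linear field corresponding to

$$c\tau X''+a_i(m_i)X'+k_iX=0 .$$

The curve $\{X'=0\}$ also converges in $C^1_{\rm loc}$.

The linear solution with $X=-1$, $X'=0$ leaves this curve transversally. It first returns after half an oscillation, transversally, at $X=\rho_i$. By the implicit function theorem, the return times and return maps converge in $C^1$ near $X=-1$. The limiting map is $X\mapsto-\rho_iX$. ∎

## 4. Proof of Theorem 1

### The profile

If $p_B=P_i(S_B)$, the swing starting at $S_B$ tends to $E_B$ at $-\infty$. Otherwise, (H4) gives a vertical orbit descending from $E_B$ to $(S_B,P_i(S_B))$, which is followed by that swing.

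An infiltration swing cannot end in $(S_B,m_i)$. Hence any solution with the defining properties of $\Gamma_\tau$ covers this interval in a single swing, with $e(S_B)=0$. Uniqueness for (2) gives uniqueness of $\Gamma_\tau$.

Suppose a swing of type $j$ ends at $x\in J$. There are three possibilities.

* If $x=m_j$, the orbit converges to $E_j$.
* If $x\notin M$, then $G_i(x)$ and $G_d(x)$ have the same strict sign. By (H2), so does $G(x,p)$ for all $p$. The orbit crosses vertically to the other capillary curve in finite time and begins the opposite swing. We call this vertical piece a *plateau*.
* If $x\in M\setminus\{m_j\}$, then $\Delta<0$, since $R_i\ge m_i$ and $R_d\le m_d$. The swing ends in finite time, and $G_i(x)G_d(x)\le0$. The orbit then moves vertically and converges to the first zero of $G(x,\cdot)$.

Consequently

$$x_{2n+1}=R_i(x_{2n},\tau),\qquad x_{2n+2}=R_d(x_{2n+1},\tau).$$

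Both maps are nonincreasing in $x$. So the even and odd subsequences are monotone, in opposite directions. In particular,

$$x_1,x_2\in J\ \text{ and }\ x_2\ge x_0\quad\Longrightarrow\quad x_n\in[x_2,x_1]\ \text{ for all }n\ge1.\tag{7}$$

For confined $\tau$, (4) bounds $e$ and hence $p$. The solution is therefore global.

If $\tau$ is confined and $N=\infty$, let $x^-=\lim x_{2n}$ and $x^+=\lim x_{2n+1}$. Lemma 1(3) first gives $R_i(x^-,\tau)\le x^+<\beta$, and then equality. By symmetry,

$$x^+=R_i(x^-,\tau),\qquad x^-=R_d(x^+,\tau),\qquad M\subset[x^-,x^+]\subset J.\tag{8}$$

For any pair satisfying (8), adding the two identities (4) gives

$$x^-<x^+\quad\Longrightarrow\quad\int_{x^-}^{x^+}(G_d-G_i)>0.\tag{9}$$

### Part (a)

Let $\tau<\tilde\tau$. By Lemma 1(1) and induction,

$$m_i\le x_n(\tau)\le x_n(\tilde\tau)\ \ (n\text{ odd}),\qquad x_n(\tilde\tau)\le x_n(\tau)\le m_d\ \ (n\ge2\text{ even}),\tag{10}$$

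as long as both terms are defined.

Suppose $\tilde\tau$ is confined. Whenever $x_n(\tau)$ is a reversal, (10) shows that $x_n(\tilde\tau)$ is one too. Thus $\tau$ is confined and $N(\tau)\le N(\tilde\tau)$. By Lemma 2(2), small values of $\tau$ are confined and have $N=0$.

By Lemma 1(3), the condition $N>n$ is open in $\mathcal T$. Hence the numbers

$$\sigma_n=\sup\{\tau\in\mathcal T:N(\tau)\le n\}$$

have the stated property. Strict monotonicity and continuity of the reversals follow from Lemma 1. The statements about the limit follow from the three possibilities above and Lemma 2(1).

### Part (b)

Let $\tau$ be confined. If $N=\infty$, then (9) forces $x^-=x^+=m$. Thus $S\to m$ in every case, and $p'=G(S)\to0$.

If $\tau<\tau_*$, Lemma 2(3) shows that all small swings of at least one type end at $m$. Therefore $N<\infty$. Under the Hölder assumption, Lemma 2(4) gives the same conclusion at $\tau_*$. If $\tau>\tau_*$, part (a) gives $N=\infty$. This determines $\sigma_\infty$.

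Now suppose $\int_{S_B}^\beta G\ge0$, and let $\tau$ be arbitrary. If $x_1\ge\beta$, letting $y\uparrow\beta$ in (4) gives a contradiction. So $x_1<\beta$ and $\int_{S_B}^{x_1}G<0$. The second identity in (4) then excludes $x_2\le S_B$. By (7), $\tau$ is confined.

### Part (c)

Part (a) gives $\sigma_\infty\le\tau_*$. Let $\tilde\tau>\sigma_\infty$ be confined, and choose $\tau\in(\sigma_\infty,\tilde\tau)$. Both values have $N=\infty$. Denote their limits in (8) by $\tilde x^\pm$ and $x^\pm$.

We have $\tilde x^-\le x^-\le m_d<m_i$. For large $n$, Lemma 1(1,2) gives

$$\tilde x^+=R_i(\tilde x^-,\tilde\tau)\ge R_i(x^-,\tilde\tau)\ge R_i(x_{2n}(\tau),\tau)>m_i .$$

Symmetrically, $\tilde x^-<m_d$. The two limiting swings and the two plateaus therefore take finite time and form a periodic orbit. By continuous dependence on initial data, it is the $\omega$-limit set.

Finally, let $\tau>\tau_*$, and suppose a solution has nonconstant $S$ converging to a point of $J$. Choose a time at which $S'\ne0$ and after which $S$ stays in a compact subset of $J$. By Lemma 2(1), from then on each infiltration swing ends above $m_i$ and each drainage swing ends below $m_d$. Each is followed by the opposite swing. So $S$ crosses $[m_d,m_i]$ infinitely often, a contradiction.

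### Part (d)

If $N=\infty$, then $x^-<x^+$ because $\Delta\ne0$. This contradicts (9). For $\tau>\tau_*$, Lemma 2(1) leaves only the third possibility for the last swing. ∎

## 5. Proof of Theorem 2

**(a)** Let $\tilde\tau>\tau_e$, and suppose $\Gamma_{\tilde\tau}$ lies in a compact subset of the strip. We claim that some $x_n(\tilde\tau)$, $n\ge1$, lies outside $J$.

Otherwise the list is infinite, since $\tilde\tau$ is not confined. Choose $\tau\in(\tau_e,\tilde\tau)$. By (10), its list also stays in $J$ and away from $0$ and $1$. Since $\tau$ is not confined, this list is infinite and has a limit point in $\partial J$.

By symmetry, suppose $x_{2n+1}(\tau)\uparrow\beta$. The even terms then decrease to a start $x^-<m_i$. For all large $n$ and $l$, Lemma 1(1,2) gives

$$x_{2n+1}(\tilde\tau)\ge R_i(x_{2n}(\tau),\tilde\tau)\ge R_i(x_{2l}(\tau),\tau)=x_{2l+1}(\tau).$$

Letting $l\to\infty$ gives $x_{2n+1}(\tilde\tau)\ge\beta$, a contradiction. This proves the claim.

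By (O), an infiltration swing cannot end in $(\beta,1)$, and a drainage swing cannot end in $(0,\alpha)$. So the last term equals $\beta$ or $\alpha$. The corresponding $G_j$ vanishes there, and the orbit converges to $E_\beta$ or $E_\alpha$.

By (10) and the strict part of Lemma 1(1), this cannot happen at the same index for two values of $\tau$. If $S_B\le\alpha$, then (7) shows that the index is $1$ or $2$.

**(b)** Suppose every $\tau$ is confined. For $\tau>\tau_i$, we then have

$$\alpha<x_2\le m_d<m_i<x_1<\beta .$$

On the first swing, $e\le\int_{S_B}^{m_i}|G_i|$ and $\int b_i\le P_i(S_B)/\sqrt{c\tau}$. On the second swing, $de/dS=-G_d+b_d\sqrt{2e}$. Integrating from $x_2$ shows that $\bar e=\max e$ satisfies

$$\bar e\le\int_\alpha^{m_d}|G_d|+P_d(\alpha)\sqrt{2\bar e/(c\tau)} .$$

So $\bar e$ stays bounded as $\tau\to\infty$. Both integrals $\int b_j\sqrt{2e}$ in (4) therefore tend to zero. This gives the contradiction

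$$0<\int_{m_d}^{m_i}(G_d-G_i)\le\int_{x_2}^{x_1}(G_d-G_i)\le\int_{x_2}^{x_1}G_d-\int_{S_B}^{x_1}G_i\longrightarrow0 .$$

Hence $\tau_e<\infty$.

Under the additional assumptions, (4) gives $x_1<\beta$ for every $\tau$. Since $\sigma_0<\tau_e$, we also have $x_1>m_i$ near $\tau_e$. By (7), confinement there is equivalent to $x_2>\alpha$.

If $x_2(\tau_e)>\alpha$, Lemma 1(3) makes slightly larger values confined. If $x_2(\tau_e)<\alpha$, its semicontinuity statement makes slightly smaller values unconfined. Both are impossible, so $x_2(\tau_e)=\alpha$. ∎

## 6. Tails and wave trains

### Proof of Theorem 3

Put $r_n=|x_n-m|$, so that $r_n\to0$. By Lemma 3, $r_n/r_{n-1}$ tends to $\rho_i$ along odd $n$ and to $\rho_d$ along even $n$. Hence, for some $q<1$,

$$r_n/r_{n-l}\le Cq^l\qquad(0\le l<n).$$

The swings after the first have bounded duration. The $n$th plateau has length

$$L_n=\frac{P_d(x_n)-P_i(x_n)}{|G(x_n)|},\qquad\text{so}\qquad r_nL_n\to\Lambda .$$

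Let $\xi_n$ be the time at which this plateau ends. Then

$$r_n\xi_n=\sum_{l=0}^{n-1}\frac{r_n}{r_{n-l}}\;r_{n-l}L_{n-l}+O(nr_n).$$

By dominated convergence, along odd $n$ this tends to

$$\Lambda(1+\rho_i+\rho_i\rho_d+\rho_i^2\rho_d+\cdots)=\frac{\Lambda(1+\rho_i)}{1-\rho_i\rho_d}.$$

Along even $n$, the indices $i$ and $d$ are exchanged.

Consider the interval of constant sign of $S-m$ that contains the $n$th plateau. It ends before $\xi_n+C$. On it $|S-m|\le r_n$, with equality at $\xi_n$. So the maximum of $\xi|S-m|$ there is $r_n\xi_n+o(1)$. This proves the first two formulas.

Next, $\log\xi_n\sim\log(1/r_n)\sim n\lambda/2$, which gives the number of reversals. Each plateau contributes $r_nL_n\to\Lambda$ to $\int|S-m|$, while the contributions of the later swings are summable. This gives the last formula. ∎

### Proof of Theorem 4

*Confinement.* Fix any $\tau<\tau_e$. By $C^1$ convergence, $J^\varepsilon$ contains any given compact subset of $J$ for small $\varepsilon$. Lemma 1(3) gives $x_1^\varepsilon\to x_1<\beta$. Whenever $x_2^\varepsilon$ is defined, it also gives

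$$x_2^\varepsilon\to R_d(x_1,\tau)>S_B .$$

By (7), all $x_n^\varepsilon$ with $n\ge1$ lie in a fixed compact subset of $J$.

*Shrinking.* Consider pairs $x^{\pm,\varepsilon}$ satisfying (8) in a fixed compact subset of $J$. By Lemma 1(3), any limit pair as $\varepsilon\to0$ satisfies (8) for the limiting data. By (9), it equals $(m,m)$. Hence

$$x^{\pm,\varepsilon}\to m.\tag{11}$$

*The threshold.* If $\tau<\tau_*$, then (11) and Lemma 2(3) exclude $N^\varepsilon(\tau)=\infty$ for small $\varepsilon$. Thus $\liminf\sigma_\infty^\varepsilon\ge\tau_*$. Conversely, $\sigma_\infty^\varepsilon\le\tau_*^\varepsilon\to\tau_*$.

*Existence and uniqueness.* Now fix $\tau\in(\tau_*,\tau_e)$. For small $\varepsilon$, Theorem 1(c) shows that $\Gamma_\tau^\varepsilon$ converges to a periodic orbit. By (11), its saturation lies in $K$.

Any nonconstant periodic orbit with saturation in $K$ consists of alternating swings and plateaus. Its successive minima form a periodic sequence for the nondecreasing map $T^\varepsilon=R_d^\varepsilon\circ R_i^\varepsilon$. They are therefore equal to a single fixed point. By (11), all such fixed points approach $m$.

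By Lemma 3, $(T^\varepsilon)'$ is close to $\rho_i\rho_d<1$ on $[m-\eta,m_d^\varepsilon]$ when $\eta$ and $\varepsilon$ are small. So the fixed point is unique.

*Amplitude.* Write $\delta=\Delta^\varepsilon$, $A=x^+-m_i^\varepsilon$ and $B=m_d^\varepsilon-x^-$. Lemma 3 gives

$$A=(\rho_i+o(1))(B+\delta),\qquad B=(\rho_d+o(1))(A+\delta).\tag{12}$$

Hence

$$\frac A\delta\to\frac{\rho_i(1+\rho_d)}{1-\rho_i\rho_d},\qquad \frac B\delta\to\frac{\rho_d(1+\rho_i)}{1-\rho_i\rho_d}.$$

The amplitude is $A+B+\delta$, which gives the stated formula.

*Period.* The swings take bounded time. On the upper plateau, write $F^\varepsilon=(1-\theta)F_i^\varepsilon+\theta F_d^\varepsilon$ with $\theta=\theta(p)\in[0,1]$. Uniformly in $p$,

$$p'=(1+o(1))\,k\,(A+\theta\delta).$$

Likewise, $-p'=(1+o(1))\,k\,(B+(1-\theta)\delta)$ on the lower plateau. Both lengths are therefore comparable to $1/\delta$.

If $F^\varepsilon$ is affine in $p$, so is $\theta$. Integrating over the two plateaus gives the period

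$$(1+o(1))\,\frac{\Lambda}{\delta}\,\log\frac{(A+\delta)(B+\delta)}{AB}.$$

By (12), the logarithm tends to $\lambda$. ∎

## 7. Sharpness

**Proposition 5.** The following both occur under the hypotheses of [1, Theorem 3.1].

1. For each $n$, there are data with $\sigma_0<\dots<\sigma_n<\min(\tau_i,\tau_d)$. Thus the end state can alternate between $E_i$ and $E_d$ arbitrarily often while both are nodes.
2. There are data with $\tau_i<\tau_d$ and $N(\tau_d)=\infty$. Thus the extra regularity in Theorem 1(b) cannot simply be dropped, and [1, Theorem 3.1(b)] can fail at $\tau=\tau_d$ for $C^1$ capillary curves.

*Proof.* Start from data satisfying those hypotheses. We change only the functions $P_j$, so $\tau_e=\infty$ throughout.

(1) Fix $\tau>\tau_*$, so that $N(\tau)=\infty$. Change each $a_j$ in a short interval around $m$, preserving continuity, positivity and its integral. Choose the new values $a_j(m)$ so large that $\tau<\tau_i<\tau_d$.

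As the interval shrinks, the change tends to zero in $L^1$. Thus $P_i<P_d$ is preserved, and Lemma 1(3) shows that the first $n+1$ reversals persist. Hence $\sigma_n<\tau<\tau_i$.

At $\sigma_l$, with $l\le n$, there are at most $l$ reversals and the last swing ends at $m$. For slightly larger coefficients, that swing ends near $m$. By Lemma 2(3), at most one more reversal occurs. Therefore $\sigma_{l+1}>\sigma_l$.

(2) Change $a_d$ in a short interval to the right of $m$, again preserving continuity, positivity and its integral, so that

$$a_d(m+s)=a_d(m)\Big(1-\frac1{|\log s|}\Big)\qquad\text{for small }s>0 .$$

The numbers $\tau_i<\tau_d$ are unchanged. Since $G$ is $C^2$, at $\tau=\tau_d$ we have

$$b_d(m+s)-2\sqrt{G(m+s)/s}=-\frac{2\sqrt k}{|\log s|}+O(s).$$

The drainage version of (5) holds, so no drainage swing ends at $m$. No infiltration swing ends there either, because $\tau_d>\tau_i$. Hence $N(\tau_d)=\infty$. ∎

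## References

1. K. Mitra, T. Köppl, I. S. Pop, C. J. van Duijn, R. Helmig, *Fronts in two-phase porous media flow problems: the effects of hysteresis and dynamic capillarity*, Stud. Appl. Math. 144 (2020), 449–492; arXiv:1906.08134.
2. K. Mitra, C. J. van Duijn, *Wetting fronts in unsaturated porous media: the combined case of hysteresis and dynamic capillary pressure*, Nonlinear Anal. Real World Appl. 50 (2019), 316–341.
3. K. Mitra, C. J. van Duijn, *Capillary hysteresis and gravity segregation in two phase flow through porous media*, arXiv:2009.05496.
4. C. J. van Duijn, L. A. Peletier, I. S. Pop, *A new class of entropy solutions of the Buckley–Leverett equation*, SIAM J. Math. Anal. 39 (2007), 507–536.
5. K. Spayd, M. Shearer, *The Buckley–Leverett equation with dynamic capillary pressure*, SIAM J. Appl. Math. 71 (2011); arXiv:1009.0467.
6. A. Corli, H. Fan, *Two-phase flow in porous media with hysteresis*, J. Differential Equations (2018), doi:10.1016/j.jde.2018.03.021.
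7. D. Amadori, A. Bressan, W. Shen, *Conservation laws with discontinuous gradient-dependent flux: the stable case*, arXiv:2411.10443.
8. P. Goatin, S. Moreti, *Well-posedness and numerical approximation of nonlinear conservation laws with hysteresis*, arXiv:2601.17403.
9. A. A. Andronov, A. A. Vitt, S. E. Khaikin, *Theory of Oscillators*, Pergamon, 1966.
10. D. J. W. Simpson, *Twenty Hopf-like bifurcations in piecewise-smooth dynamical systems*, arXiv:1905.01329.
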